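\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mupr}{\mu_{\mathrm{prior}}}
\newcommand{\dHel}{\mathrm{d}_{\mathrm{Hel}}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{tv}}}
\newcommand{\DKL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On necessary and sufficient conditions for the\\ well-posedness of Bayesian inverse problems}
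\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise well-posed Bayesian inverse problems. According to [Latz 2020, SIAM/ASA J.\ Uncertain.\ Quantif.\ 8, pp.\ 451--482], the posterior is Hellinger continuous in the data if the likelihood is positive, continuous in the data, and dominated by an integrable function. We weaken the continuity assumption, replace domination by a necessary and sufficient condition, and identify the positive likelihoods that are well-posed under all priors. Our principal result concerns additive Gaussian noise on a separable Banach space, with any prior and any measurable model. Here we prove a dichotomy, decided by an explicit criterion: either the posterior is locally Lipschitz in the Hellinger distance and locally quadratic in the Kullback--Leibler divergence, or each of its versions has total variation oscillation one on every open set. We also determine exactly when well-posedness can be restored by changing the data space, and we derive an optimal moment condition for this. Examples from signal processing illustrate the results.
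\end{abstract}

\section{Introduction}

Measured data are never exact. An inference drawn from them is only credible if slightly different data would have led to a similar conclusion. Together with existence and uniqueness, this requirement makes up Hadamard's notion of \emph{well-posedness}. In the Bayesian approach to inverse problems, the object that has to depend continuously on the data is the posterior measure.

Stuart \cite{Stuart} asked for local Lipschitz continuity in the Hellinger distance and gave sufficient conditions for it. These were extended in, e.g., \cite{DS,Hoang,HN,Sullivan}. Latz \cite{Latz,LatzRev} asked for continuity only. His main theorem \cite[Theorem 3.6]{Latz} establishes it for positive likelihoods that are continuous in the data and have an integrable majorant. This covers every measurable model with finite-dimensional, non-degenerate Gaussian noise. Sprungk \cite{Sprungk} proved Lipschitz bounds with respect to the log-likelihood and the prior, for bounded likelihoods, and Cvetkovi\'c and Lie \cite{CL} added lower bounds. Dolera and Mainini \cite{DM1,DM2} gave sufficient conditions for uniform and Lipschitz continuity in the data. A recent account is \cite{GO}.

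These results do not say which problems are ill-posed. The gap is widest when the data are functions. The likelihood is then typically unbounded and defined only almost everywhere, and this case is excluded in \cite{Sprungk}. In \cite[Corollary 5.3]{Latz} it is treated for bounded models and for data in the Cameron--Martin space of the noise, where the actual data lie with probability zero. The closest work on actual data that we know is that of Lasanen \cite{Lasanen}. She gives sufficient conditions for the continuity of posterior probabilities and shows that this continuity forces the model to be dominated. She also exhibits a dominated model in which it fails on every measurable linear subspace of full measure. Further sufficient conditions are found in \cite{DS} and in robust filtering \cite{CC}. For jointly Gaussian parameter and data, LaGatta \cite{LaGatta} characterises the existence of a weakly continuous conditional distribution. We are not aware of a characterisation for nonlinear models or non-Gaussian priors.

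We contribute the following.
\begin{enumerate}
\item We turn \cite[Theorem 3.6]{Latz} into an equivalence, under a weaker continuity assumption (Theorem \ref{thm:one}). We also characterise the positive likelihoods that are Hellinger, (Lipschitz, Hellinger), or Kullback--Leibler well-posed for all priors (Theorem \ref{thm:all}).
\item For additive Gaussian noise in any dimension, we give a necessary and sufficient condition for Hellinger well-posedness (Theorem \ref{thm:dich}). Nothing is assumed about the prior or the measurable model, not even that a likelihood exists. It turns out that total variation continuity at a single point implies (Lipschitz, Hellinger) and Kullback--Leibler well-posedness on the whole space. In particular, the concepts of Stuart and Latz coincide.
\item We characterise the problems with Gaussian noise that are well-posed on \emph{some} Banach space carrying the noise (Theorem \ref{thm:space}). Among them are all bounded models, and all Lipschitz models with Gaussian priors, with values in the Cameron--Martin space. Some denoising problems admit no such space, even for weak continuity (Corollary \ref{cor:moments}).
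\end{enumerate}
The first item rests on classical convergence theorems and a uniform boundedness argument. The main novelty lies in the other two.

Section \ref{sec:setting} fixes the setting. General likelihoods are the topic of Section \ref{sec:general}, and Gaussian noise is that of Section \ref{sec:gauss}. Examples follow in Section \ref{sec:ex} and a summary in Section \ref{sec:concl}. Appendix \ref{app:gauss} lists the facts on Gaussian measures that we use, and Appendix \ref{app:proofs} contains the proofs.

\section{Bayesian inverse problems and well-posedness}\label{sec:setting}

\subsection{Posterior measures}
The parameter space $X$ is a Borel subset of a Polish space. The data space $(Y,\|\cdot\|_Y)$ is a separable Banach space with open balls $B(y,\delta)$. The parameter $\theta\sim\mupr$ and the data $\mathbf y$ are random variables in $X$ and $Y$. A \emph{version of the posterior} is a Markov kernel $y\mapsto\mu^y$ from $Y$ to $X$ with
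\begin{equation}\label{eq:version}
\E[\mathbf 1_A(\theta)\phi(\mathbf y)]=\E[\mu^{\mathbf y}(A)\phi(\mathbf y)]
\end{equation}
for all Borel sets $A\subseteq X$ and all bounded measurable $\phi:Y\to\R$. Two versions agree almost everywhere with respect to the law of $\mathbf y$.

Suppose that a likelihood $L(y|\theta)$ is specified, i.e.\ a density of $\mathbf y$ given $\theta$ with respect to a $\sigma$-finite measure. As in \cite{Latz}, we then always work with Bayes' formula
\begin{equation}\label{eq:bayes}
\mu^y(\mathrm d\theta)=\frac{L(y|\theta)}{Z(y)}\,\mupr(\mathrm d\theta),\qquad Z(y):=\int L(y|\cdot)\dd\mupr ,
\end{equation}
and say that $\mu^y$ exists if the \emph{evidence} $Z(y)$ lies in $(0,\infty)$.

\subsection{Concepts of well-posedness}
For probability measures $\mu,\mu'$ with densities $p,p'$ with respect to a common measure, let
\[
\dtv(\mu,\mu')=1-\int\min\{p,p'\},\qquad \dHel(\mu,\mu')^2=\frac12\int(\sqrt p-\sqrt{p'})^2,\qquad \DKL(\mu\|\mu')=\int p\log\frac p{p'}.
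\]
Recall that $\dHel^2\le\dtv\le\sqrt2\,\dHel$ and $2\dHel^2\le\DKL$.

\begin{definition}\label{def:wp}
Let $\mu^y$ exist for all $y\in Y$. The problem is
\begin{itemize}
\item[(i)] \emph{weakly}, \emph{total variation}, \emph{Hellinger}, or \emph{Wasserstein$(p)$ well-posed}, if $y\mapsto\mu^y$ is continuous in the respective topology;
\item[(ii)] \emph{(Lipschitz, Hellinger) well-posed}, if this map is locally Lipschitz for $\dHel$;
\item[(iii)] \emph{Kullback--Leibler well-posed}, if $\DKL(\mu^y\|\mu^{y'})\to0$ as $y'\to y$, for each $y$;
\item[(iv)] \emph{strongly well-posed}, if each point has a neighbourhood $U$ and a constant $C$ such that $\DKL(\mu^y\|\mu^{y'})\le C\|y-y'\|_Y^2$ for $y,y'\in U$.
\end{itemize}
\end{definition}

Concept (ii) is from \cite{Stuart}, and (i), (iii) are from \cite{Latz}. Strong well-posedness implies (ii) and (iii). Each of those implies Hellinger well-posedness, which is equivalent to total variation well-posedness and implies weak well-posedness.

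\section{Characterising well-posedness}\label{sec:general}

\subsection{A fixed prior}
We list the hypotheses (A1)--(A4) of \cite[Theorem 3.6]{Latz}, together with a weaker form of the last one.

\begin{assumptions}
For $\mupr$-almost every $\theta$ and every $y\in Y$:
\begin{itemize}
\item[(A1)] $L(\cdot|\theta)$ is a strictly positive probability density;
\item[(A2)] $Z(y)<\infty$;
\item[(A3)] $L(y|\cdot)\le g$ for some $g\in\mathbf L^1(\mupr)$ that does not depend on $y$;
\item[(A4)] $L(\cdot|\theta)$ is continuous;
\item[(A4$'$)] $L(y_n|\cdot)\to L(y|\cdot)$ in $\mupr$-probability whenever $y_n\to y$.
\end{itemize}
\end{assumptions}

Of (A1), only the positivity will be used. We now drop (A3) and replace (A4) by (A4$'$).

\begin{theorem}\label{thm:one}
Assume (A1), (A2), and (A4$'$). Let $S\subseteq Y$ be the set of points at which $y\mapsto\mu^y$ is Hellinger continuous.
\begin{itemize}
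\item[(a)] A point $y$ lies in $S$ if and only if $Z$ is continuous at $y$. This holds if and only if $(L(y_n|\cdot))_n$ is uniformly $\mupr$-integrable for every sequence $y_n\to y$.
\item[(b)] $S$ is a dense $G_\delta$ set.
\item[(c)] If there is a continuous $q:Y\to\R$ such that $\log L(\cdot|\theta)+q$ is convex for almost every $\theta$, then the problem is strongly well-posed.
\end{itemize}
\end{theorem}

Since (A3) implies uniform integrability, (a) contains \cite[Theorem 3.6]{Latz}. Example \ref{ex:spikes} shows that it is strictly more general, and Example \ref{ex:null} shows that $S$ can have probability zero. Part (c) follows from the next lemma, which we also need for Gaussian noise. When $f_y$ is linear in $y$, the lemma expresses the well-known regularity of exponential families \cite{Brown,PS}.

\begin{lemma}\label{lem:convex}
Let $\mu$ be a probability measure on $X$, and let $f_y:X\to\R$, $y\in Y$, be measurable. Assume that $f_{(1-s)y+sy'}\le(1-s)f_y+sf_{y'}$ $\mu$-a.s., for all $y,y'\in Y$ and $s\in[0,1]$, and that $N(y):=\int e^{f_y}\dd\mu$ is locally bounded. Then the measures $\mu^y:=e^{f_y}\mu/N(y)$ satisfy Definition \ref{def:wp}(iv).
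\end{lemma}

\subsection{All priors}
Next, we ask which likelihoods are well-posed whatever the prior. Multiplying $L$ by a positive function of $y$ does not change the posterior. We remove this freedom by fixing $\theta_0\in X$ and setting $K(y|\theta):=L(y|\theta)/L(y|\theta_0)$.

\begin{assumptions}
Every $y\in Y$ has a neighbourhood $U$ such that
\begin{itemize}
\item[(B1)] the functions $K(\cdot|\theta)$, $\theta\in X$, are continuous and uniformly bounded on $U$;
\item[(B2)] the functions $K(\cdot|\theta)^{1/2}$, $\theta\in X$, have a common Lipschitz constant on $U$;
\item[(B3)] $\sup\{K(y|\theta)\,|\log K(y'|\theta)|:y'\in U,\ \theta\in X\}<\infty$.
\end{itemize}
\end{assumptions}

\begin{theorem}\label{thm:all}
Let $L$ be strictly positive on $Y\times X$. The problem is
\begin{itemize}
\item[(a)] Hellinger well-posed for every prior if and only if (B1) holds;
\item[(b)] (Lipschitz, Hellinger) well-posed for every prior if and only if (B1) and (B2) hold;
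\item[(c)] Kullback--Leibler well-posed for every prior if and only if (B1) and (B3) hold.
\end{itemize}
\end{theorem}

A main motivation in \cite{Latz} is the inversion of black-box models. For these, the theorem leads to conditions on the noise alone.

\begin{corollary}\label{cor:noise}
Let $\rho$ be a strictly positive Lebesgue probability density on $Y=\R^k$. The problems with $L(y|\theta)=\rho(y-\G(\theta))$ are, for all $X$, all priors, and all measurable $\G:X\to\R^k$,
\begin{itemize}
\item[(a)] Hellinger well-posed if and only if $\rho$ is bounded and continuous;
\item[(b)] (Lipschitz, Hellinger) well-posed if and only if $\sqrt\rho$ is globally Lipschitz;
\item[(c)] Kullback--Leibler well-posed if and only if $\rho$ is bounded and continuous and, for some $\delta>0$, $\sup\{\rho(x)|\log\rho(x')|:\|x-x'\|_Y\le\delta\}<\infty$.
\end{itemize}
\end{corollary}

Gaussian, Laplace, Cauchy, and Student densities meet all three conditions. For them, no knowledge of the model is needed for Lipschitz or Kullback--Leibler stability. In comparison, the Lipschitz estimate for Gaussian noise in \cite[Theorem 2.4]{Hoang} needs a square-integrable $\G$, and \cite[Theorem 4.3]{Latz} needs an integrable bound on the log-likelihood.

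\section{Additive Gaussian noise in arbitrary dimension}\label{sec:gauss}

Let $\G:X\to Y$ be measurable, and let
\[
\mathbf y=\G(\theta)+\eta,
\]
where $\eta$ is independent of $\theta$ and has a centred Gaussian law $\gamma$ with support $Y$. We write $H\subseteq Y$ for the Cameron--Martin space of $\gamma$, with inner product $\ip\cdot\cdot$ and norm $|\cdot|$.

A likelihood need not exist here. We therefore call the problem well-posed, in one of the senses of Definition \ref{def:wp}, if \emph{some version} of the posterior has that property. The law of $\mathbf y$ has support $Y$, so two versions agree on a dense set. Hence a continuous version is unique.

\subsection{A dichotomy}
If $a\in Y$ is such that $\G-a\in H$ holds $\mupr$-a.s., we define
\[
Z_a(h):=\int\exp\Big(\ip{\G-a}{h}-\tfrac12|\G-a|^2\Big)\dd\mupr\ \in\big(0,e^{|h|^2/2}\big]\qquad(h\in H).
\]
In most applications, $a=0$.

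\begin{assumptions}\leavevmode
\begin{itemize}
\item[(G)] There are $a\in Y$ and $r>0$ such that $\G-a\in H$ holds $\mupr$-a.s.\ and
\[
\sup\big\{Z_a(h)Z_a(-h):h\in H,\ \|h\|_Y\le r\big\}<\infty.
\]
\end{itemize}
\end{assumptions}

Note that $h$ ranges over $H$, whereas its size is measured in the weaker norm of $Y$.

\begin{theorem}\label{thm:dich}
Let $\mupr$ be any prior and $\G:X\to Y$ any measurable map.
\begin{itemize}
\item[(I)] If (G) holds, the problem is strongly well-posed. If, in addition, $X$ is a Borel subset of a separable Banach space and $\mupr$ has a finite moment of some order $q>p\ge1$, it is Wasserstein$(p)$ well-posed.
\item[(II)] If (G) fails, then every version of the posterior satisfies
\[
\sup_{y,y'\in U}\dtv(\mu^y,\mu^{y'})=1\qquad\text{for every nonempty open }U\subseteq Y.
\]
\end{itemize}
Consequently, total variation, Hellinger, (Lipschitz, Hellinger), Kullback--Leibler, and strong well-posedness are all equivalent to (G). So is the existence of a version that is total variation continuous at one point.
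\end{theorem}

The difficulty in (II) is that no formula is available for an arbitrary version. Its values on $H$, for instance, can be changed at will. We use instead that suitable local averages of any version form an exact exponential family. Below, $\Gamma:Y^*\to H$ is the covariance operator of $\gamma$.

\begin{lemma}\label{lem:tilt}
Let $y\mapsto\mu^y$ be a version of the posterior, $b\in Y$, $\delta>0$, and
\[
w(\theta):=\gamma\big(B(b-\G(\theta),\delta)\big)\in(0,1].
\]
For every $\ell\in Y^*$, the measure $e^{\ell\circ\G}w\,\mupr$ is finite. Its normalisation $Q_\ell$ equals $\int\mu^y\,\nu_\ell(\mathrm dy)$ for a probability measure $\nu_\ell$ on $B(b+\Gamma\ell,\delta)$.
\end{lemma}

\begin{remark}\label{rem:G}
The bound in (G) does not depend on the choice of $a$. Indeed, two choices differ by some $b\in H$, and the Cauchy--Schwarz inequality gives
\[
Z_{a+b}(h)Z_{a+b}(-h)=e^{-|b|^2}Z_a(b+h)Z_a(b-h)\le Z_a(2b)\big(Z_a(2h)Z_a(-2h)\big)^{1/2}.
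\]
If $\dim Y<\infty$, then $H=Y$ and (G) always holds. If one admits only data in $H$, with the norm of $H$, then Theorem \ref{thm:one}(c) gives strong well-posedness for every measurable $\G:X\to H$. Thus the boundedness of $\G$ can be omitted from \cite[Corollary 5.3(a)]{Latz}.
\end{remark}

\subsection{Choosing the data space}
In infinite dimensions, the noise does not determine the data space. A Brownian path may be measured in the supremum norm or in a H\"older norm, and a stronger norm makes stability easier to obtain. We call a separable Banach space $Y'$ \emph{admissible} if it is continuously embedded in $Y$ and $\eta$ is almost surely equal to a centred Gaussian variable in $Y'$ with support $Y'$.

All admissible spaces have the same Cameron--Martin space. In view of Theorem \ref{thm:dich}, we thus assume that $\G$ takes values in $H$. Let $W(u,\eta)$ denote the stochastic extension of $\ip u\eta$ to $u\in H$; see Appendix \ref{app:gauss}. We define
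\[
\mathcal Z_t:=\int\exp\Big(t\,W(\G,\eta)-\tfrac12|\G|^2\Big)\dd\mupr\ \in(0,\infty]\qquad(t>0).
\]
This random variable is the evidence of the data $t\eta$, i.e.\ of pure noise amplified by $t$. We always have $\E\mathcal Z_1=1$.

\begin{theorem}\label{thm:space}
Let $\mupr$ be any prior and $\G:X\to H$ any measurable map. The following are equivalent:
\begin{itemize}
\item[(i)] the problem is Hellinger, and hence strongly, well-posed on some admissible space;
\item[(ii)] $\mathcal Z_t<\infty$ almost surely, for every $t>0$.
\end{itemize}
If $|\G|$ is locally bounded on $X$, they are also equivalent to:
\begin{itemize}
\item[(iii)] on some admissible space, some version of the posterior is weakly continuous at one point.
\end{itemize}
\end{theorem}

Hence, a stable formulation exists precisely if Bayes' formula remains normalisable when the noise is arbitrarily much larger than modelled. Our construction of the space combines Gross' idea of a measurable norm \cite{Gross} with the exponential Orlicz norm that Pistone and Sempi \cite{PS} use for exponential families.

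\begin{corollary}\label{cor:moments}
The problem is strongly well-posed on some admissible space if
\begin{itemize}
\item[(a)] $\G:X\to H$ is measurable and $\int e^{c|\G|^2}\dd\mupr<\infty$ for all $c>0$, or
\item[(b)] $\mupr$ is Gaussian on a separable Banach space $X$ and $\G:X\to H$ is Lipschitz.
\end{itemize}
If $\dim Y=\infty$, then (a) is the weakest sufficient condition on the law of $|\G|$:
\begin{itemize}
\item[(c)] Let $\lambda$ be a probability measure on $[0,\infty)$ with $\int e^{cs^2}\lambda(\mathrm ds)=\infty$ for some $c>0$. There is a prior on $X=H$, with $|\theta|\sim\lambda$, such that for $\mathbf y=\theta+\eta$ no version of the posterior is weakly continuous at any point of any admissible space.
\end{itemize}
\end{corollary}

In (c), the norm of the signal may, for instance, be the modulus of a standard normal variable. Thus the black-box result \cite[Corollary 5.1]{Latz} has no counterpart in infinite dimensions, even for linear models and priors with Gaussian tails.

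\section{Illustrations}\label{sec:ex}

\subsection{Likelihoods without a majorant}
Without (A3), both well-posedness and almost sure instability occur.

\begin{example}\label{ex:spikes}
Let $X=Y=\R$, $\mupr=\mathrm N(0,1)$, and $L(y|\theta)=\rho(y-\theta)$. Here, $\rho$ is a positive continuous probability density with narrow peaks $\rho(n)\ge e^{n^2}$, $n\in\N$. The evidence is the convolution of $\rho$ with a Gaussian density, so it is finite and continuous. By Theorem \ref{thm:one}(a), the problem is Hellinger well-posed. However, $\sup_{|y|\le\delta}L(y|\theta)\ge e^{n^2}$ whenever $|\theta+n|\le\delta$, so this supremum is not integrable for any $\delta>0$. Hence (A3) fails, even in the local form of \cite[Remark 4.4]{Latz}.
\end{example}

\begin{example}\label{ex:null}
Let $Y=\R$, $X=\N^2$, and $\nu=\mathrm N(0,1)$. Choose nonempty, closed, nowhere dense sets $C_1,C_2,\ldots$ with $\nu(\bigcup_kC_k)=1$, and let $d_k$ be the distance to $C_k$. Set
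\[
f_{kj}:=2^{-k}\big(2^{-j}+\min\{1,jd_k\}-\min\{1,(j-1)d_k\}\big),\qquad c_{kj}:=\int f_{kj}\dd\nu .
\]
Take the $\nu$-densities $L(\cdot|k,j)=f_{kj}/c_{kj}$ and prior weights proportional to $c_{kj}$. Then (A1), (A2), and (A4) hold, and $Z$ is proportional to $1+\sum_k2^{-k}\mathbf 1_{\R\setminus C_k}$. This function is smaller than $2$ on $\bigcup_kC_k$. It equals $2$ on the complement, which is dense by Baire's theorem. By Theorem \ref{thm:one}(a), the posterior is Hellinger discontinuous at almost every data point.
\end{example}

\subsection{Function-valued data}
We now apply (G) to two standard problems.

\begin{example}[An unknown frequency in white noise]
Let $\gamma$ be the Wiener measure on $Y=\{y\in C[0,1]:y(0)=0\}$. Let $X=\N$, with prior weights $p_n>0$, and $\G(n)=u_n$, where $u_n(s)=\sqrt2\sin(\pi ns)/(\pi n)$. The $u_n$ are orthonormal in $H$, and $Z_0(h)=e^{-1/2}\sum_np_ne^{\ip{u_n}h}$. Testing (G) with $h=ru_n/\|u_n\|_Y$ shows that it requires
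\begin{equation}\label{eq:freq}
\sup_n\,p_n\exp(r/\|u_n\|_Y)<\infty\quad\text{for some }r>0.
\end{equation}
We have $\|u_n\|_Y=\sqrt2/(\pi n)$, and integration by parts gives $|\ip{u_n}h|\le\sqrt2(1+\pi n)\|h\|_Y$. Hence the problem is Hellinger well-posed in the supremum norm if and only if $p_n=O(e^{-\varepsilon n})$ for some $\varepsilon>0$.

Now let $p_n\propto n^{-2}$. On any other data space $Y'$, the analogue of \eqref{eq:freq} forces $\|u_n\|_{Y'}\ge c/\log n$ for large $n$. In a Hilbert space carrying the noise, however, $\sum_n\|u_n\|_{Y'}^2\le\E\|\eta\|_{Y'}^2<\infty$. So alternative (II) holds on every Hilbert data space, although $\G$ is bounded. By Corollary \ref{cor:moments}(a), the problem is strongly well-posed on a suitable Banach space.
\end{example}

\begin{example}[Linear denoising]\label{ex:linear}
Let $X=Y=\ell^2$ and $\mathbf y_i=\theta_i+\eta_i$, with independent $\eta_i\sim\mathrm N(0,i^{-2})$ and $\theta_i\sim\mathrm N(0,i^{-2\alpha})$, where $\alpha>3/2$. Then $\theta\in H$ almost surely, and
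\[
\log\frac{Z_0(h)Z_0(-h)}{Z_0(0)^2}=\sum_i\frac{i^4h_i^2}{i^2+i^{2\alpha}}.
\]
Thus (G) holds if and only if $\alpha\ge2$. For $\alpha=2$, the functional $h\mapsto\ip\theta h=\sum_ii^2\theta_ih_i$ in the exponent of the likelihood is $Y$-discontinuous for almost every $\theta$. The problem is strongly well-posed nonetheless. For all $\alpha$, the Gaussian posterior has a fixed covariance and a mean that is continuous in $y$. Weak well-posedness can therefore hold under alternative (II).
\end{example}

\section{Conclusions}\label{sec:concl}

We have replaced sufficient conditions for the stability of posterior measures by exact ones. Table \ref{tab} collects the criteria for Hellinger well-posedness. In its last two rows, continuity automatically improves to strong well-posedness.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
Setting & Necessary and sufficient condition\\\hline
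(A1), (A2), (A4$'$), fixed prior & $Z$ is continuous\\
Positive likelihood, all priors & (B1)\\
Gaussian noise, fixed data space & (G)\\
Gaussian noise, $\G:X\to H$, some data space & $\mathcal Z_t<\infty$ a.s.\ for all $t>0$\\\hline
\end{tabular}
\caption{Criteria for Hellinger well-posedness.}\label{tab}
\end{table}

Two questions remain open. We have not characterised weak well-posedness on a fixed data space, which differs from (G) by Example \ref{ex:linear}. Moreover, Lemma \ref{lem:tilt} relies on the Cameron--Martin formula, and we do not know which non-Gaussian noise models obey a similar dichotomy.

\appendix
\section{Gaussian measures}\label{app:gauss}

The following facts are standard; see \cite[Chapters 2 and 3]{Bogachev}.

\begin{itemize}
\item[(F1)] $H$ is a separable Hilbert space that is continuously embedded in $Y$. The support of a centred Gaussian measure is the closure of its Cameron--Martin space, so $H$ is dense in $Y$. A continuous embedding of one separable Banach space into another does not change the Cameron--Martin space. The operator $\Gamma$ satisfies $\ip{\Gamma\ell}h=\ell(h)$ for $h\in H$, and $\E[\ell(\eta)\ell'(\eta)]=\ip{\Gamma\ell}{\Gamma\ell'}$.

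\item[(F2)] Orthonormalising a countable separating subset of $Y^*$ yields $\ell_i\in Y^*$ that separate points and for which $e_i:=\Gamma\ell_i$ is an orthonormal basis of $H$. In particular, $y\in H$ if and only if $\sum_i\ell_i(y)^2<\infty$. The $\xi_i:=\ell_i(\eta)$ are independent and standard normal. With $P_ny:=\sum_{i\le n}\ell_i(y)e_i$, we have $P_n\eta\to\eta$ in $Y$ almost surely, and $\E\|P_n\eta\|_Y^2\le\E\|\eta\|_Y^2<\infty$. The same $\ell_i$ and $e_i$ serve for every admissible space.

\item[(F3)] Let $W(u,y):=\lim_n\ip u{P_ny}$ where the limit exists, and $W(u,y):=0$ elsewhere on $H\times Y$. For each $u\in H$ the limit exists for $\gamma$-a.e.\ $y$, and $W(u,\eta)\sim\mathrm N(0,|u|^2)$. Moreover, $W(\Gamma\ell,\eta)=\ell(\eta)$ a.s. By the Cameron--Martin theorem, $u+\eta$ has the $\gamma$-density $\exp(W(u,\cdot)-|u|^2/2)$.

\item[(F4)] By (F3), symmetry, and Jensen's inequality, $\gamma(B(u,\delta))\ge e^{-|u|^2/2}\gamma(B(0,\delta))$ for $u\in H$.

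\item[(F5)] (Fernique) There is an absolute constant $c_0>0$ such that every centred Gaussian variable $V$ in a separable Banach space with $\PP(\|V\|\le\varepsilon)\ge3/4$ satisfies $\E\exp(c_0\|V\|^2/\varepsilon^2)<\infty$.
\end{itemize}

\section{Proofs}\label{app:proofs}

We prove the statements in the order in which they appear. The proofs of the two lemmas do not use any of the theorems. Recall that a real-valued convex function on $Y$ that is bounded above on some ball is continuous everywhere.

\begin{proof}[Proof of Theorem \ref{thm:one}]
By (A1) and (A2), $Z$ takes values in $(0,\infty)$.

(a) Let $y_n\to y$, and let $p_n$ and $p$ be the $\mupr$-densities of $\mu^{y_n}$ and $\mu^y$. If $Z(y_n)\to Z(y)$, then $p_n\to p$ in probability, and hence in $\mathbf L^1$ by Scheff\'e's lemma. Conversely, let $p_n\to p$ in $\mathbf L^1$. As $p>0$, the constants $Z(y_n)=L(y_n|\cdot)/p_n$ converge in probability to $L(y|\cdot)/p=Z(y)$. This is the first equivalence. The second is Vitali's theorem: if nonnegative integrable functions converge in probability to an integrable limit, then their integrals converge to its integral exactly when they are uniformly integrable.

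(b) By Fatou's lemma, $Z$ is lower semicontinuous. By Baire's theorem, the continuity points of a real-valued lower semicontinuous function on a complete metric space form a dense $G_\delta$ set.

(c) Let $f_y:=\log L(y|\cdot)+q(y)$. The function $N=e^qZ$ is finite and convex, and by (a) and (b) it has a point of continuity. So it is continuous, and Lemma \ref{lem:convex} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
$N$ is positive, convex, and locally bounded, and thus continuous. Given $y_0$, choose $r>0$ such that $N(z)\le2N(y)$ for all $y,z\in B(y_0,2r)$. For distinct $y,y'\in B(y_0,r/2)$, set
\[
s:=\|y'-y\|_Y/r\in(0,1),\qquad v:=(y'-y)/s,\qquad D:=f_{y'}-f_y.
\]
Then $\|v\|_Y=r$, $y'=(1-s)y+s(y+v)$, and $(1+s)y=y'+s(y-v)$. Convexity yields $D\le s(f_{y+v}-f_y)$ and $-D\le s(f_{y-v}-f_y)$. Therefore,
\[
\int e^{|D|/s}\dd\mu^y\le\frac{N(y+v)+N(y-v)}{N(y)}\le4.
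\]
The exponential series gives $e^D-1-D\le s^2e^{|D|/s}$. With $\log x\le x-1$, we obtain
\[
\DKL(\mu^y\|\mu^{y'})=\log\int e^D\dd\mu^y-\int D\dd\mu^y\le\int(e^D-1-D)\dd\mu^y\le\frac4{r^2}\|y-y'\|_Y^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $Z_K(y):=\int K(y|\cdot)\dd\mupr$, so that $\mu^y$ has the density $K(y|\cdot)/Z_K(y)$. For points $\theta_1,\theta_2,\ldots\in X$, we call $\sum_{n\ge0}2^{-n-1}\delta_{\theta_n}$ the associated \emph{test prior}.

(a) Under (B1), dominated convergence shows that $y\mapsto K(y|\cdot)\in\mathbf L^1(\mupr)$ is continuous for every prior. Hence, so is the posterior density.

Conversely, assume well-posedness for every prior. If the prior has an atom at $\theta_0$, then $Z_K(y)=\mupr(\{\theta_0\})/\mu^y(\{\theta_0\})$ is finite and continuous. The prior $(\delta_{\theta_0}+\delta_\theta)/2$ thus shows that $K(\cdot|\theta)$ is continuous. If the uniform bound failed near $y$, there would be $y_n\to y$ and $\theta_n$ with $K(y_n|\theta_n)\ge4^n$. For the test prior, $Z_K(y_n)\ge2^{n-1}$, which contradicts the continuity of $Z_K$.

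(b) The problem is (Lipschitz, Hellinger) well-posed exactly when
\[
y\mapsto\Phi(y):=\big(K(y|\cdot)/Z_K(y)\big)^{1/2}\in\mathbf L^2(\mupr)
\]
is locally Lipschitz. Under (B1) and (B2), the map $y\mapsto K(y|\cdot)^{1/2}\in\mathbf L^2(\mupr)\setminus\{0\}$ is locally Lipschitz. So is its normalisation $\Phi$.

Conversely, (B1) is necessary by (a). If (B2) fails at $y$, there are $y_n,y_n'\to y$ and $\theta_n$ with
\[
|K(y_n|\theta_n)^{1/2}-K(y_n'|\theta_n)^{1/2}|>4^n\|y_n-y_n'\|_Y.
\]
Suppose that $\Phi$ is Lipschitz near $y$ for the test prior. Then so is its value $Z_K^{-1/2}>0$ at the atom $\theta_0$. Hence $K^{1/2}=Z_K^{1/2}\Phi$ is Lipschitz near $y$ as a map into $\mathbf L^2(\mupr)$. But its difference quotient between $y_n$ and $y_n'$ exceeds $2^{-(n+1)/2}4^n$, a contradiction.

(c) By (a), we may assume (B1). Then $Z_K$ is continuous, and
\[
\DKL(\mu^y\|\mu^{y'})=\log\frac{Z_K(y')}{Z_K(y)}+\frac1{Z_K(y)}\int K(y|\cdot)\big(\log K(y|\cdot)-\log K(y'|\cdot)\big)\dd\mupr.
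\]
For $y'$ near $y$, the functions $K(y|\cdot)\log K(y|\cdot)$ and $K(y|\cdot)\log^+K(y'|\cdot)$ are uniformly bounded. Under (B3), the integral therefore tends to zero as $y'\to y$, by dominated convergence. If (B3) fails at $y$, there are $y_n\to y$ and $\theta_n$ with $-K(y|\theta_n)\log K(y_n|\theta_n)\ge4^n$. For the test prior, the integral at $y'=y_n$ is at least $2^{n-1}-C$ for large $n$. Hence $\DKL(\mu^y\|\mu^{y_n})\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noise}]
The posterior density is a function of $\G(\theta)$. Hence $Z$, $\dHel$, and $\DKL$ depend only on the law of $\G(\theta)$, and it suffices to consider all priors on $X=\R^k$ with $\G$ the identity. We apply Theorem \ref{thm:all} with $K(y|u)=\rho(y-u)/\rho(y)$. For the standard Gaussian prior, with density $\varphi$, we have
\begin{equation}\label{eq:conv}
\rho=(\rho*\varphi)/Z_K,
\end{equation}
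where $\rho*\varphi$ is smooth and positive.

(a) If $\rho$ is bounded and continuous, (B1) holds. Conversely, (B1) makes $Z_K$ continuous, and so $\rho$ is continuous by \eqref{eq:conv}. It is bounded because $K(0|\cdot)$ is.

(b) If $\sqrt\rho$ is Lipschitz, it is also bounded, being square-integrable. Then (B1) and (B2) follow. Conversely, (B1) and (B2) make $Z_K$ locally Lipschitz, and so $\sqrt\rho$ is locally Lipschitz by \eqref{eq:conv}. Hence $y\mapsto\rho(y-u)^{1/2}=K(y|u)^{1/2}\rho(y)^{1/2}$ is Lipschitz on a ball around $0$, uniformly in $u$. Thus $\sqrt\rho$ is globally Lipschitz.

(c) Let $\rho$ be bounded and continuous. The difference between $K(y|u)\log K(y'|u)$ and $\rho(y)^{-1}\rho(y-u)\log\rho(y'-u)$ is bounded for $u\in\R^k$ and $y'$ near $y$. So (B3) is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Steps 1--3 prove (I), and steps 4--6 prove (II).

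1. \emph{Extension from $H$ to $Y$.} Assume (G). After translating the data, we have $a=0$. Define
\begin{equation}\label{eq:mu0}
\mu^0:=\frac{e^{-|\G|^2/2}}{Z_0(0)}\,\mupr,\qquad m:=\int\G\dd\mu^0\in H,\qquad Th:=\ip{\G-m}h\quad(h\in H).
\end{equation}
The Bochner integral $m$ exists because $|\G|e^{-|\G|^2/2}$ is bounded. By Jensen's inequality, both integrals $\int e^{\pm Th}\dd\mu^0$ are at least $1$. Their product is $Z_0(h)Z_0(-h)/Z_0(0)^2$. By (G), each of them is thus bounded by a constant $C$ when $\|h\|_Y\le r$. In particular, $\|Th\|_{\mathbf L^1(\mu^0)}\le2C\|h\|_Y/r$ for all $h\in H$.

Since $H$ is dense in $Y$, the map $T$ extends to a bounded linear operator $T:Y\to\mathbf L^1(\mu^0)$ with $\int Ty\dd\mu^0=0$. Let $N(y):=\int e^{Ty}\dd\mu^0\ge1$. Fatou's lemma gives $N\le C$ on $B(0,r)$. For $h\in H$ and $y\in B(h,r/2)$, the Cauchy--Schwarz inequality gives
\[
N(y)^2\le N(2h)\,N(2(y-h))\le Ce^{-2\ip mh}Z_0(2h)/Z_0(0)<\infty.
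\]
These balls cover $Y$, so $N$ is locally bounded. By Lemma \ref{lem:convex}, the measures $\mu^y:=e^{Ty}\mu^0/N(y)$ satisfy Definition \ref{def:wp}(iv). In particular, $y\mapsto\mu^y(A)$ is continuous for every Borel set $A$, so they form a Markov kernel.

2. \emph{This kernel is a version.} For $\gamma$-a.e.\ $y$ we have $P_ny\to y$, and so $TP_ny\to Ty$ in $\mathbf L^1(\mu^0)$. By (F3) and Fubini's theorem, for $\gamma$-a.e.\ $y$ we also have $TP_ny\to W(\G,y)-W(m,y)$ $\mupr$-a.s. Hence,
\begin{equation}\label{eq:TW}
Ty=W(\G,y)-W(m,y)\quad\mupr\text{-a.s., for $\gamma$-a.e.\ }y.
\end{equation}
For such $y$, the $\mupr$-density of $\mu^y$ is proportional to $\exp(W(\G,y)-|\G|^2/2)$. By (F3), this expression is the joint density of $(\theta,\mathbf y)$ with respect to $\mupr\otimes\gamma$. Now \eqref{eq:version} follows from Fubini's theorem.

3. \emph{Wasserstein continuity.} Let $p<p'<q$ and $c:=q/(q-p')$. H\"older's inequality and $N\ge1$ give
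\[
\int\|\theta\|^{p'}\mu^y(\mathrm d\theta)\le\Big(\int\|\theta\|^q\mu^0(\mathrm d\theta)\Big)^{p'/q}N(cy)^{1/c},
\]
which is locally bounded in $y$. Together with weak continuity, this yields continuity of the $p$-th moment. Weak convergence and convergence of the $p$-th moments imply Wasserstein$(p)$ convergence \cite[Theorem 6.9]{Villani}.

4. \emph{An exponential moment bound.} Suppose that, for some version, some nonempty open set $U$, and some $\kappa>0$, we have $\dtv(\mu^y,\mu^{y'})\le1-\kappa$ for all $y,y'\in U$. We have to derive (G).

Take any ball $B(b,2\delta)\subseteq U$, and let $w$ and $Q_\ell$ be as in Lemma \ref{lem:tilt}. Put $\Lambda(\ell):=\int e^{\ell\circ\G}\dd Q_0$. If $\|\Gamma\ell\|_Y\le\delta$, then $Q_\ell$ and $Q_{-\ell}$ are mixtures of measures $\mu^y$ with $y\in U$. Hence $\dtv(Q_\ell,Q_{-\ell})\le1-\kappa$. Bounding a minimum by a geometric mean, we obtain
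\begin{equation}\label{eq:key}
\kappa\le\int\min\Big\{\frac{e^{\ell\circ\G}}{\Lambda(\ell)},\frac{e^{-\ell\circ\G}}{\Lambda(-\ell)}\Big\}\dd Q_0\le\big(\Lambda(\ell)\Lambda(-\ell)\big)^{-1/2}\qquad(\|\Gamma\ell\|_Y\le\delta).
\end{equation}

5. \emph{$\G$ takes values in one coset of $H$.} Let $\Delta(\theta,\theta'):=\G(\theta)-\G(\theta')$. By symmetry, $\Lambda(\ell)\Lambda(-\ell)=\int\cosh\ell(\Delta)\dd Q_0^{\otimes2}$. From \eqref{eq:key}, the bound $x^2\le2\cosh x$, and homogeneity, we get
\[
\int\ell(\Delta)^2\dd Q_0^{\otimes2}\le\frac2{\kappa^2\delta^2}\|\Gamma\ell\|_Y^2\qquad(\ell\in Y^*).
\]
We insert $\ell=\sum_{i\le n}\xi_i\ell_i$, for which $\Gamma\ell=P_n\eta$, and take the expectation over the $\xi_i$. Letting $n\to\infty$ gives
\[
\int\sum_i\ell_i(\Delta)^2\dd Q_0^{\otimes2}\le\frac2{\kappa^2\delta^2}\,\E\|\eta\|_Y^2<\infty.
\]
By (F2), $\Delta\in H$ almost surely. As $Q_0$ is equivalent to $\mupr$, Fubini's theorem provides $a\in Y$ such that $\G-a\in H$ holds $\mupr$-a.s.

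6. \emph{The bound in (G).} The coset $a+H$ is dense, so we may assume $a\in U$. We apply step 4 again, with $b=a$ and a suitable $\delta$. By (F4), $\beta e^{-|\G-a|^2/2}\le w\le1$, where $\beta:=\gamma(B(0,\delta))>0$. For $h=\Gamma\ell$ we have $\ip{\G-a}h=\ell\circ\G-\ell(a)$. If also $\|h\|_Y\le\delta$, then \eqref{eq:key} yields
\[
Z_a(h)Z_a(-h)\le\beta^{-2}\Lambda(\ell)\Lambda(-\ell)\le(\beta\kappa)^{-2}.
\]
For a general $h\in H$ with $\|h\|_Y\le\delta/2$, this bound applies to $P_nh$ for large $n$. Fatou's lemma extends it to $h$. Thus (G) holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
The function $\phi(y):=e^{\ell(y)}\mathbf 1_{B(b+\Gamma\ell,\delta)}(y)$ is bounded. By (F3), we have $\E[e^{\ell(\eta)}f(\eta)]=e^{|\Gamma\ell|^2/2}\,\E f(\eta+\Gamma\ell)$ for measurable $f\ge0$. For every $u\in Y$, it follows that
\[
\E\phi(u+\eta)=e^{\ell(u)+|\Gamma\ell|^2/2}\,\gamma(B(b-u,\delta)).
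\]
By \eqref{eq:version} and the independence of $\theta$ and $\eta$,
\[
\E[\mu^{\mathbf y}(A)\phi(\mathbf y)]=e^{|\Gamma\ell|^2/2}\int_Ae^{\ell\circ\G}w\dd\mupr.
\]
For $A=X$, the left-hand side is finite and the right-hand side is positive. The claim follows with $\nu_\ell(\mathrm dy):=\phi(y)\PP(\mathbf y\in\mathrm dy)/\E\phi(\mathbf y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $\mu^0$ and $m$ be as in \eqref{eq:mu0}. It is clear that (i) implies (iii).

1. \emph{(i) implies (ii).} By Theorem \ref{thm:dich} and Remark \ref{rem:G}, (G) holds with $a=0$ on an admissible space. On that space, \eqref{eq:TW} gives $\mathcal Z_t=Z_0(0)e^{tW(m,\eta)}N(t\eta)<\infty$ almost surely.

2. \emph{(ii) implies convergence in an Orlicz norm.} Let
\[
\|f\|_\psi:=\inf\Big\{c>0:\int e^{|f|/c}\dd\mu^0\le2\Big\},\qquad R_n:=W(\G,\eta)-\ip\G{P_n\eta}.
\]
Fix $t>0$. By (ii) and the symmetry of $\gamma$, the integral $I(y):=\int e^{2t|W(\G,y)|}\dd\mu^0$ is finite for $\gamma$-a.e.\ $y$. The variable $\eta_n:=\eta-2P_n\eta$ has law $\gamma$, and $2R_n=W(\G,\eta)+W(\G,\eta_n)$ almost everywhere. Using $e^x-1\le xe^x$ and then the Cauchy--Schwarz inequality twice, we get
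\[
\int e^{t|R_n|}\dd\mu^0-1\le t\Big(\int R_n^2\dd\mu^0\Big)^{1/2}\big(I(\eta)I(\eta_n)\big)^{1/4}.
\]
The last factor is bounded in probability, and $\E\int R_n^2\dd\mu^0=\int|\G-P_n\G|^2\dd\mu^0\to0$. Hence $\PP(\|R_n\|_\psi\le1/t)\to1$. Since $t$ is arbitrary, $\|R_n\|_\psi\to0$ in probability. We fix $n_1<n_2<\cdots$ such that $\|R_{n_k}\|_\psi\to0$ almost surely, and write $\Pi_k:=P_{n_k}$.

3. \emph{(ii) implies (i).} On $H$, define $\|h\|_*:=\|h\|_Y+\|\ip\G h\|_\psi$. The function $|\G|$ has finite $\psi$-norm by the definition of $\mu^0$, so $\|h\|_*\le C|h|$. Set
\[
Y':=\{y\in Y:(\Pi_ky)_k\text{ is Cauchy for }\|\cdot\|_*\},\qquad\|y\|_{Y'}:=\sup_k\|\Pi_ky\|_*.
\]
For $y\in Y'$, the sequence $\Pi_ky$ converges in $Y$. Its limit is $y$, because the $\ell_i$ separate points. Thus $\|y\|_Y\le\|y\|_{Y'}$.

A Cauchy sequence $(y_j)$ in $Y'$ therefore has a limit $y$ in $Y$. As $\Pi_k$ is continuous and has finite rank, $\|\Pi_ky_j-\Pi_ky\|_*\to0$ for each $k$. The Cauchy property makes this convergence uniform in $k$. So $y\in Y'$ and $y_j\to y$ in $Y'$, which proves completeness. Moreover, for $y\in Y'$,
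\[
\|y-\Pi_jy\|_{Y'}=\sup_{k>j}\|\Pi_ky-\Pi_jy\|_*\to0\qquad(j\to\infty).
\]
Hence the $e_i$ span a dense subspace, and $Y'$ is separable.

By step 2 and (F2), $\eta\in Y'$ almost surely. Being the limit in $Y'$ of the $\Pi_k\eta$, it is a centred Gaussian variable in $Y'$. By (F1), its support is the closure of $H$ in $Y'$, which is $Y'$. So $Y'$ is admissible. Finally, $\|\ip\G h\|_\psi\le\|h\|_*\le\|h\|_{Y'}$ for $h\in H$. This gives $Z_0(\pm h)\le2Z_0(0)$ whenever $\|h\|_{Y'}\le1$. Thus (G) holds on $Y'$, and Theorem \ref{thm:dich} yields (i).

4. \emph{(iii) implies (ii).} We work on the space $Y'$ from (iii), and let $y_1$ be the point of weak continuity. Let $O_R$ be the interior of $\{|\G|\le R\}$ in $X$. By local boundedness, $O_R\uparrow X$ as $R\to\infty$. Choose $R$ with $\mu^{y_1}(O_R)>1/2$. By the portmanteau theorem, $\mu^y(O_R)>1/2$ for all $y$ near $y_1$, and hence on some ball $B(b,2\delta)$ with $b\in H$.

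Lemma \ref{lem:tilt} gives $Q_\ell(O_R)\ge1/2$ if $\|\Gamma\ell\|_{Y'}\le\delta$. By (F4), we have $c\,e^{\ip\G b-|\G|^2/2}\le w\le1$ for some $c>0$. Therefore,
\begin{equation}\label{eq:J}
Z_0(b+h)\le\frac2c\,J(h),\qquad J(h):=\int_{O_R}e^{\ip\G h}\dd\mupr,
\end{equation}
for all $h$ in the span of the $e_i$ with $\|h\|_{Y'}\le\delta$.

Fix $t>0$, and let $h_{j,n}:=2t(P_n-P_j)\eta$ for $n\ge j$. Then $\E J(h_{j,n})\le e^{2t^2R^2}$. By Fatou's lemma, almost surely $\liminf_nJ(h_{j,n})<\infty$ for all $j$. By (F2), there is almost surely a $j$ such that $\|h_{j,n}\|_{Y'}\le\delta$ for all $n\ge j$. For this $j$, the Cauchy--Schwarz inequality and \eqref{eq:J} give
\[
Z_0(tP_n\eta)^2\le Z_0(b+h_{j,n})\,Z_0(2tP_j\eta-b)\le\frac2c\,J(h_{j,n})\,Z_0(2tP_j\eta-b).
\]
By (F3), Fubini's theorem, and Fatou's lemma, $\mathcal Z_t\le\liminf_nZ_0(tP_n\eta)<\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
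In each case we examine condition (ii) of Theorem \ref{thm:space}.

(a) We have $\E\mathcal Z_t=\int e^{(t^2-1)|\G|^2/2}\dd\mupr<\infty$.

(b) Fix $t>0$ and a Lipschitz constant $M$ of $\G$. Choose $\varepsilon>0$ with $4t^2M^2\le c_0/\varepsilon^2$. We apply the series expansion in (F2) to the centred prior on its support. For a sufficiently large $d$, this gives $\theta=\bar\theta+A\zeta+V$. Here, $\bar\theta$ is the mean, $A:\R^d\to X$ is linear, $\zeta=\zeta(\theta)$ is standard normal in $\R^d$, and $V=V(\theta)$ is centred Gaussian with $\PP(\|V\|\le\varepsilon)\ge3/4$.

For $k\in\mathbb Z^d$, put $u_k:=\G(\bar\theta+Ak)$ and $p_k:=\PP(\lfloor\zeta\rfloor=k)$. Let $D:=\G-u_{\lfloor\zeta\rfloor}$. By the Cauchy--Schwarz inequality, almost surely
\[
\mathcal Z_t^2\le\int e^{2tW(D,\eta)}\dd\mupr\cdot\sum_kp_ke^{2tW(u_k,\eta)}.
\]
The first factor has expectation $\int e^{2t^2|D|^2}\dd\mupr$. This is finite by (F5), since $|D|^2\le2M^2(\|V\|^2+d\|A\|^2)$. For the second factor, note that $|u_k|\le C(1+\|k\|_2)$ and $p_k\le Ce^{-\|k\|_2^2/4}$. The Gaussian tail bound and the Borel--Cantelli lemma show that, almost surely, $W(u_k,\eta)\le(1+\|k\|_2)^{3/2}$ for all but finitely many $k$. So the sum is almost surely finite, too.

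(c) Let $t:=\sqrt{1+2c}$. For integers $k\ge0$, put
\[
F_k(x):=\int_{[k,k+1)}e^{tsx-s^2/2}\lambda(\mathrm ds),\qquad m_k:=\E F_k(\xi_1)=\int_{[k,k+1)}e^{cs^2}\lambda(\mathrm ds).
\]
Each $m_k$ is finite, and $\sum_km_k=\infty$. By the law of large numbers, there are $N_k\in\N$ with
\[
\PP\Big(\frac1{N_k}\sum_{j\le N_k}F_k(\xi_j)<\frac{m_k}2\Big)\le2^{-k}.
\]
Let $\mupr$ be the law of $se_j$, where $s\sim\lambda$ and, given $s$, the index $j$ is uniform on $\{1,\ldots,N_{\lfloor s\rfloor}\}$. Then $|\theta|\sim\lambda$, and the Borel--Cantelli lemma gives
\[
\mathcal Z_t=\sum_k\frac1{N_k}\sum_{j\le N_k}F_k(\xi_j)=\infty\quad\text{almost surely}.
\]
As $\G(\theta)=\theta$ is locally bounded on $H$, statement (iii) of Theorem \ref{thm:space} fails.
\end{proof}

\end{document}
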